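\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Near-optimal rates of strong and weak metastability\\
for Fej\'er monotone sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kohlenbach, Leu\c{s}tean and Nicolae obtained rates of metastability for
uniformly Fej\'er monotone sequences by iterating a function as many times
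as a packing number of the space prescribes. For the error $\eps$ in the
unit ball of $\R^D$ this means at least $\eps^{-D}$ iterations. We replace
the packing number by the maximal length of a separated, almost
self-contracted sequence. Under the same hypotheses on a uniformly Fej\'er
monotone sequence, $O(D\eps^{-2})$ iterations then suffice in $\R^D$, and
$O(\eps^{-1})$ when $D$ is fixed. In an arbitrary Hilbert space, without
compactness, $O(\eps^{-2})$ iterations give a rate of metastability for the
weak convergence of asymptotically regular sequences. The last two bounds
have the optimal order, and in high dimension the first is optimal up to a
factor $\log^3(1/\eps)$, already for the proximal point algorithm.
\end{abstract}

\section{Introduction}

This paper studies the optimal size of rates of metastability for Fej\'er
monotone sequences. A sequence $(x_n)$ in a metric space $(X,d)$ is Fej\'er
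monotone w.r.t.\ $F\subseteq X$ if $(d(x_n,p))$ is nonincreasing for each
$p\in F$. Standard examples are the Mann iteration of a nonexpansive mapping
and the proximal point algorithm. Such iterations need not have a computable
rate of convergence \cite{Neumann}. One therefore looks for a \emph{rate of
metastability} (see \cite{Tao}), that is, a bound on $N$ in terms of $k$ and
$g$ in the statement
\[
(*)\quad \forall k\in\N\ \forall g:\N\to\N\ \exists N\ \forall i,j\in[N,N+g(N)]\
\left(d(x_i,x_j)\le\frac1{k+1}\right).
\]

The general result on this problem is due to Kohlenbach, Leu\c{s}tean and
Nicolae \cite[Theorem 5.1]{KLN}. They assume that $X$ is totally bounded,
that $(x_n)$ is uniformly Fej\'er monotone with a modulus $\chi$, and that
approximate $F$-points occur in $(x_n)$ within a bound $\Phi$. Their rate is
the $P$-th iterate of a function built from $g,\chi,\Phi$, where $P$ bounds
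the size of a $1/(4k+4)$-separated subset of $X$. For a ball of diameter $b$
in $\R^D$, a comparison of volumes shows that this forces
$P\ge(2b(k+1))^D$. For a ball in an infinite-dimensional Hilbert space there
is no such $P$. In the applications the iterated function grows at least
quadratically, so the size of the rate is decided mainly by $P$.

The theorem has since been extended to general distance functions
\cite{Pischke}, to a local and relativized form of Fej\'er monotonicity
\cite{KP}, to continuous time \cite{FP} and to stochastic algorithms
\cite{NPP}. These works enlarge the class of processes covered. As far as we
know, all of them still measure the space by a modulus of total boundedness.
Rates of convergence are available without compactness if the problem has a
modulus of regularity \cite{KLoN}, which we do not assume. For weak
convergence, the introduction of \cite{KLN} refers to the quantitative form
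of weak compactness in \cite{Baillon} and anticipates bounds of very high
complexity.

We obtain the following values of $P$ for sets of diameter at most $b$. The
lower bounds are for $b=3$, and $c,C>0$ are absolute constants.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Setting & Sufficient & Necessary\\ \hline
$\R^D$, norm & $64Db^2(k+1)^2$ & $cD(k+1)^2/\log^3(k+1)$\\[-1.5mm]
 & & if $k\ge9$, $D\ge C\log^3(k+1)$\\
$\R^D$, norm & $48(D+1)4^Db(k+1)$ & $k$\\
Hilbert space, weak & $4b^2(k+1)^2$ & $c(k+1)^2$
\end{tabular}
\end{center}
The first two bounds (Theorem \ref{thm-euclid}) use the same hypotheses on a
uniformly Fej\'er monotone sequence as \cite{KLN}. The first makes the
dependence on the dimension linear instead of exponential, and the second
lowers the exponent of $k+1$ from $D$ to $1$. The iterated function acquires
one additional term, which does not involve $g$ (Remark \ref{rem-compare}).
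Both bounds come from Theorem \ref{thm-main}, which holds for $(G,H)$-Fej\'er
monotone sequences in metric spaces. For ordinary Fej\'er monotonicity that
theorem gives, in every compact space, the optimal number of iterations up
to a constant factor in the error (Proposition \ref{prop-optimal}). The third
bound (Theorem \ref{thm-weak}) needs no compactness. It does need asymptotic
regularity, and it is false without it. The lower bounds are attained by the
proximal point algorithm for polyhedral convex functions (Theorem
\ref{thm-lower}). We do not know the exact order of $P$ in $\R^D$ jointly in
$D$ and $k$.

The proofs rest on two observations. First, the sparse subsequence $(y_i)$
selected in the proof of \cite[Theorem 5.1]{KLN} can be made to satisfy
$d(y_j,y_l)\le d(y_i,y_l)+\delta$ for $i<j<l$. It is thus almost
\emph{self-contracted} in the sense of Daniilidis, Ley and Sabourau
\cite{DLS}, although $(x_n)$ itself need not be. Second, in a Hilbert space
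the Gram matrix of the increments of such a sequence has absolute row sums
that are bounded on average.

Bounded self-contracted curves have finite length in Euclidean spaces
\cite{MP,DDDL} and in all finite-dimensional normed spaces \cite{ST}. This
has been applied to minimization algorithms whose entire orbit is
self-contracted \cite{DDDL,BD,GBR,RL}. The explicit length bound in
\cite{GBR} is $2^{O(D\log D)}$. The second row of the table comes from a
version with errors of the projection method of \cite{MP,DDDL}. We recall
that S.~Bubeck has announced a length bound of order $4^D$ for convex
gradient flows, from unpublished work with O.~Angel, T.~Merch\'an and
F.~Nazarov. We have not seen its proof and claim no priority for that
constant. The first and third rows do not use bounds on the length.

The paper is organized as follows. Section \ref{sec-prelim} recalls the
notions from \cite{KLN} that we need. Section \ref{sec-chains} contains the
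geometric estimates and Section \ref{sec-main} the main theorems. In Section
\ref{sec-appl} we apply them to the Mann iteration and the proximal point
algorithm. The lower bounds are proved in Section \ref{sec-opt}.

\medskip\noindent
{\bf Notations:} $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$ and
$\R_+=[0,\infty)$. The $n$-th iterate of $f$ is $f^{(n)}$. Hilbert spaces are
real, and $\|A\|_{HS}$ is the Hilbert--Schmidt norm of a linear operator $A$
between Hilbert spaces. Thus $\|A\|_{HS}^2=D$ for an orthogonal projection of
rank $D$, and $\|A\|_{HS}=\|w\|$ for the functional $A=\ip{\cdot}{w}$.

\section{Approximate points and uniform Fej\'er monotonicity}\label{sec-prelim}

All notions in this section are from \cite{KLN}. Let $(x_n)$ be a sequence
in a metric space $(X,d)$ and let $F=\bigcap_kAF_k\neq\emptyset$, where
$X\supseteq AF_0\supseteq AF_1\supseteq\cdots$.

\begin{definition}
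\begin{enumerate}
\item An approximate $F$-point bound is a nondecreasing $\Phi:\N\to\N$ such
that for every $k$ there is $n\le\Phi(k)$ with $x_n\in AF_k$.
\item A rate of asymptotic regularity is a nondecreasing
$\Phi^{++}:\N\to\N$ such that $x_n\in AF_k$ whenever $n\ge\Phi^{++}(k)$.
\item A rate of metastability for the asymptotic regularity is a functional
$\Phi^+$ such that for all $k,g$ there is $n\le\Phi^+(k,g)$ with
$x_i\in AF_k$ for all $i\in[n,n+g(n)]$.
\end{enumerate}
\end{definition}

Let $G,H:\R_+\to\R_+$ and $\alpha_G,\beta_H:\N\to\N$ satisfy, for all
$k\in\N$ and $t\in\R_+$,
\[
t\le\tfrac1{\alpha_G(k)+1}\ \to\ G(t)\le\tfrac1{k+1},\qquad
H(t)\le\tfrac1{\beta_H(k)+1}\ \to\ t\le\tfrac1{k+1}.
\]

\begin{definition}
$(x_n)$ is uniformly $(G,H)$-Fej\'er monotone w.r.t.\ $F$ with modulus
$\chi:\N^3\to\N$ if for all $n,m,r\in\N$, $p\in AF_{\chi(n,m,r)}$ and
$l\le m$,
\[
H(d(x_{n+l},p))<G(d(x_n,p))+\frac1{r+1}.
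\]
If $G=H=id$, we omit `$(G,H)$' and take $\alpha_G=\beta_H=id$.
\end{definition}

We use the functions
\[
\chi^M_g(n,r):=\max_{i\le n}\chi(i,g(i),r),\qquad
\chi^*(n,s):=\max_{i+m\le n}\chi(i,m,s),
\]
both nondecreasing in $n$. The second has the property that
\begin{equation}\label{eq-past}
p\in AF_{\chi^*(n,s)},\ i\le j\le n\quad\to\quad
H(d(x_j,p))<G(d(x_i,p))+\frac1{s+1}.
\end{equation}
These moduli remain valid if $X$ is replaced by a subset that contains
$(x_n)$ and a point of $F$, and each $AF_k$ by its intersection with that
subset.

\section{Quantitative forms of self-contractedness}\label{sec-chains}

\begin{definition}
Let $\eps>0$ and $\delta\ge0$. Points $y_0,\dots,y_L\in X$ form an
\emph{$(\eps,\delta)$-chain of length $L$} if
\begin{align*}
(C1)\quad& d(y_i,y_j)>\eps &&\text{for all } i<j,\\
(C2)\quad& H(d(y_j,y_l))\le G(d(y_i,y_l))+\delta &&\text{for all } i<j<l.
\end{align*}
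A \emph{chain modulus} for $X$ is a pair of functions $\pi:\N\to\N^*$,
$\sigma:\N\to\N$ such that, for each $k$, $X$ contains no
$\left(\frac1{k+1},\frac1{\sigma(k)+1}\right)$-chain of length $\pi(k)$.
\end{definition}

A II-modulus of total boundedness in the sense of \cite{KLN} is a function
$\gamma$ such that $(C1)$ alone is impossible for $\eps=1/(k+1)$ and
$L=\gamma(k)$. Hence $(\gamma,\sigma)$ is a chain modulus for every $\sigma$.
We now show that $(C2)$ allows much smaller values.
\emph{For the rest of this section, $G=H=id$ and the diameter of $X$ is at
most $b>0$.}

\subsection{The matrix of increments}

\begin{definition}
Pairs $(u_i,u_i')_{0\le i<L}$ of points of $X$ are \emph{$\delta$-ordered}
if, for each $j<L$ and each $p\in\{u_j,u_j'\}$, no term of the list
\begin{equation}\label{eq-list}
d(u_0,p),\ d(u_0',p),\ d(u_1,p),\ d(u_1',p),\ \dots,\
d(u_{j-1},p),\ d(u_{j-1}',p)
\end{equation}
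exceeds its predecessor by more than $\delta$.
\end{definition}

If $y_0,\dots,y_L$ is an $(\eps,\delta)$-chain, then the pairs
$(y_i,y_{i+1})_{i<L}$ are $\delta$-ordered. Indeed,
$d(y_{i+1},y_l)\le d(y_i,y_l)+\delta$ holds by $(C2)$ if $l>i+1$, and it is
trivial if $l=i+1$.

\begin{lemma}\label{lem-matrix}
Let $\psi:[0,b]\to\R_+$ be nondecreasing and $\kappa$-Lipschitz with
$\psi(0)=0$, and put $K(x,y):=\psi(d(x,y))$. For $\delta$-ordered pairs
$(u_i,u_i')_{i<L}$ define
\[
\Gamma_{ij}:=\tfrac12\big(K(u_i,u_j')+K(u_i',u_j)-K(u_i,u_j)-K(u_i',u_j')\big).
\]
Then
\[
\sum_{i,j<L}|\Gamma_{ij}|\le3L\psi(b)+4L^2\kappa\delta.
\]
\end{lemma}
\begin{proof}
The matrix $\Gamma$ is symmetric and $\Gamma_{jj}=K(u_j,u_j')\in[0,\psi(b)]$.
Put $h_i(p):=K(u_i,p)-K(u_i',p)$, so that
$2\Gamma_{ij}=h_i(u_j')-h_i(u_j)$.

Fix $j$ and $p\in\{u_j,u_j'\}$. Applying $\psi$ to \eqref{eq-list} gives $2j$
numbers in $[0,\psi(b)]$, none of which exceeds its predecessor by more than
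$\kappa\delta$. The upward steps add up to at most $2j\kappa\delta$, so the
downward steps add up to at most $\psi(b)+2j\kappa\delta$. The numbers
$|h_i(p)|$, $i<j$, are the sizes of distinct steps. Hence
\[
\sum_{i<j}|h_i(p)|\le\psi(b)+4j\kappa\delta.
\]
Using this for both values of $p$, we get
\[
\Gamma_{jj}+2\sum_{i<j}|\Gamma_{ij}|\le3\psi(b)+8j\kappa\delta.
\]
Now sum over $j<L$.
\end{proof}

For $\psi(t)=t^2$, $\Gamma_{ij}$ is the quasi-inner product of \cite{BN}. In
a Hilbert space it equals $\ip{u_i-u_i'}{u_j-u_j'}$. The same identity
underlies Opial's argument \cite{Opial} for the uniqueness of weak cluster
points, for which the next proposition is a finitary substitute.

\begin{proposition}\label{prop-HS}
Let $X$ be a subset of a Hilbert space $\cH$, and let $A$ be a linear
operator from $\cH$ to a Hilbert space with $\|A\|_{HS}^2\le a$, where $a>0$.
Assume that the pairs $(u_i,u_i')_{i<L}$ in $X$ are $\delta$-ordered with
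$\delta\le\eps^2/(32ab)$, and that $\|A(u_i-u_i')\|>\eps$ for all $i<L$. Then
\[
L<\frac{4ab^2}{\eps^2}.
\]
\end{proposition}
\begin{proof}
We may assume $L\ge1$. Put $v_i:=u_i-u_i'$, $z_i:=Av_i/\|Av_i\|$ and
$Sx:=\sum_i\ip{x}{v_i}z_i$. Lemma \ref{lem-matrix} with $\psi(t)=t^2$ and
$\kappa=2b$ gives
\[
\|S\|_{HS}^2=\sum_{i,j}\ip{v_i}{v_j}\ip{z_i}{z_j}
\le\sum_{i,j}|\ip{v_i}{v_j}|\le3Lb^2+8L^2b\delta.
\]
On the other hand, $L\eps<\sum_i\ip{Av_i}{z_i}=\ip AS_{HS}$. By the
Cauchy--Schwarz inequality,
\[
L^2\eps^2<a(3Lb^2+8L^2b\delta)\le3aLb^2+\tfrac14L^2\eps^2,
\]
and the conclusion follows.
\end{proof}

\subsection{Chain moduli in Euclidean spaces}

\begin{proposition}\label{prop-euclid}
Let $X\subseteq\R^D$ and $b,D\in\N^*$. Each of the following is a chain
modulus for $X$:
\begin{enumerate}
\item $\pi(k)=4Db^2(k+1)^2$, \ $\sigma(k)=32Db(k+1)^2$;
\item $\pi(k)=12(D+1)4^Db(k+1)$, \ $\sigma(k)=4b(k+1)^2$.
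\end{enumerate}
\end{proposition}
\begin{proof}
Let $y_0,\dots,y_L$ be an $(\eps,\delta)$-chain with $\eps=1/(k+1)$ and
$\delta=1/(\sigma(k)+1)$. We have to show that $L<\pi(k)$.

(i) Apply Proposition \ref{prop-HS} to the pairs $(y_i,y_{i+1})$, with $A$
the identity and $a=D$.

(ii) Let $B$ be the closed unit ball of $\R^D$.

\smallskip\noindent
{\bf Claim:} For each $i<L$ there is a compact set $Q_i\subseteq B$ with
$\vol Q_i\ge\vol B/(3\cdot4^D)$ such that
\[
\ip{w}{y_l-y_i}>\frac{\eps}{4(D+1)}\qquad\text{for all }w\in Q_i,\ l>i.
\]
{\bf Proof of claim:} Put $q_j:=y_j-y_i$ for $j>i$. If $i<j<l$, then $(C2)$
and the bound on the diameter give
\[
\|q_l-q_j\|^2\le\|q_l\|^2+2b\delta\le\|q_l\|^2+\eps^2/2.
\]
Since $\|q_j\|>\eps$, it follows that
\begin{equation}\label{eq-acute}
\ip{q_j}{q_l}\ge\|q_j\|^2/4\qquad\text{for } i<j\le l.
\end{equation}
Let $V$ be the closed convex cone generated by the $q_j$, and let
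$V^*:=\{w\mid\forall j>i\ \ip w{q_j}\ge0\}$. By \eqref{eq-acute},
$V\subseteq V^*$. By Moreau's decomposition (see \cite{BC}), every $w\in B$
is the sum of two orthogonal vectors, one in $V$ and one in $-V^*$. Thus
$B\subseteq Q-Q$ for $Q:=V^*\cap B$. The Rogers--Shephard inequality
\cite{RS} states that $\vol(Q-Q)\le\binom{2D}{D}\vol Q$ for every convex body
$Q\subseteq\R^D$. Hence $\vol Q\ge4^{-D}\vol B$. Define
\[
Q_i:=\frac1{D+1}\,\frac{q_{i+1}}{\|q_{i+1}\|}+\frac D{D+1}\,Q\ \subseteq B.
\]
The volume bound follows from $(D/(D+1))^D\ge1/3$, and the inequality
follows from \eqref{eq-acute} with $j=i+1$. \hfill$\blacksquare$

\smallskip
Suppose that $w$ belongs to $Q_{i_1},\dots,Q_{i_m}$, where $m\ge1$ and
$i_1<\dots<i_m<i_{m+1}:=L$. Then
\[
b\ge\ip w{y_L-y_{i_1}}=\sum_{j=1}^m\ip w{y_{i_{j+1}}-y_{i_j}}
>\frac{m\eps}{4(D+1)}.
\]
So each point of $B$ lies in fewer than $4(D+1)b/\eps$ of the sets $Q_i$.
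Integration over $B$ gives $L/(3\cdot4^D)<4(D+1)b/\eps$.
\end{proof}

\subsection{Examples}

The gain over packing numbers is not confined to $\R^D$.

\begin{example}\label{ex-width}
Let $X$ be a subset of a Hilbert space and $b\in\N^*$. Suppose that, for each
$k$, all points of $X$ are within distance $1/(4k+4)$ of a subspace of
dimension $D_k\in\N^*$. Then
\[
\pi(k)=16D_kb^2(k+1)^2,\qquad\sigma(k)=128D_kb(k+1)^2
\]
is a chain modulus for $X$.
\end{example}
\begin{proof}
Let $A$ be the orthogonal projection onto the subspace. If $x,y\in X$ and
$\|x-y\|>1/(k+1)$, then $\|A(x-y)\|>1/(2k+2)$. Apply Proposition
\ref{prop-HS} with $\eps=1/(2k+2)$.
\end{proof}

For the Hilbert cube $\prod_{i\ge1}[0,1/i]\subseteq\ell^2$ one can take
$D_k=16(k+1)^2$, so $\pi(k)=O((k+1)^4)$. By contrast, the vertices of
$\prod_{i\le k}[0,1/i]$ show that every II-modulus satisfies
$\gamma(k)\ge2^k$.

\begin{example}\label{ex-rank}
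Let $\psi$ be as in Lemma \ref{lem-matrix} and strictly increasing. Suppose
that $\psi(d(x,y))=\sum_{t=1}^R\xi_t(x)\zeta_t(y)$ for some functions
$\xi_t,\zeta_t:X\to\R$. Then
\[
\pi(k)=\left\lceil\frac{4R\,\psi(b)}{\psi(1/(k+1))}\right\rceil,\qquad
\sigma(k)=\left\lceil\frac{16R\kappa}{\psi(1/(k+1))}\right\rceil
\]
is a chain modulus for $X$.
\end{example}
\begin{proof}
We use the rank bound of Fan and Hoffman \cite{FH}; rank arguments of this
kind are familiar from the study of equilateral sets \cite{AP}. Take an
$(\eps,\delta)$-chain of length $L\ge1$, where $\eps=1/(k+1)$ and
$\delta=1/(\sigma(k)+1)$, and form $\Gamma$ from its consecutive pairs. Since
\[
2\Gamma_{ij}=-\sum_{t=1}^R\big(\xi_t(y_i)-\xi_t(y_{i+1})\big)
\big(\zeta_t(y_j)-\zeta_t(y_{j+1})\big),
\]
the rank of $\Gamma$ is at most $R$. Divide the $i$-th row by
$r_i:=\sum_j|\Gamma_{ij}|$. The resulting matrix has at most $R$ nonzero
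eigenvalues, all of modulus at most $1$. Taking the trace and using
$\Gamma_{ii}>\psi(\eps)$, we get
\[
R\ge\sum_i\frac{\Gamma_{ii}}{r_i}>\frac{\psi(\eps)L^2}{\sum_ir_i}.
\]
By Lemma \ref{lem-matrix},
$\psi(\eps)L^2<3RL\psi(b)+\frac14\psi(\eps)L^2$. Hence $L<\pi(k)$.
\end{proof}

In $D$-dimensional real hyperbolic space one can take $\psi(t)=\cosh t-1$,
and on the $D$-dimensional sphere $\psi(t)=1-\cos t$, both with $R=D+2$. For
a fixed diameter this gives $\pi(k)=O(D(k+1)^2)$ again.

\section{Main quantitative results}\label{sec-main}

The proof of the first theorem follows that of \cite[Theorem 5.1]{KLN} up to
and including Claim 1. The term $\chi^*$ and Claim 2 are the additions.

\begin{theorem}\label{thm-main}
Let $(\pi,\sigma)$ be a chain modulus for the metric space $X$. Assume that
\begin{enumerate}
\item $(x_n)$ is uniformly $(G,H)$-Fej\'er monotone w.r.t.\ $F$ with modulus
$\chi$;
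\item $\Phi$ is an approximate $F$-point bound for $(x_n)$.
\end{enumerate}
Then $(x_n)$ is Cauchy, and for all $k\in\N$ and $g:\N\to\N$,
\[
\exists N\le\Theta^{(P-1)}(0)\ \forall i,j\in[N,N+g(N)]\
\left(d(x_i,x_j)\le\frac1{k+1}\right),
\]
where $r:=2\beta_H(2k+1)+1$, $P:=\pi(\alpha_G(r))$, $s:=\sigma(\alpha_G(r))$
and
\[
\Theta(n):=\Phi\big(\max\{\chi^M_g(n,r),\chi^*(n,s)\}\big).
\]
\end{theorem}
\begin{proof}
Let $\varphi(m):=\min\{n\mid x_n\in AF_m\}$ and
$q(n):=\max\{\chi^M_g(n,r),\chi^*(n,s)\}$. Both functions are nondecreasing,
and $\varphi\le\Phi$. Define
\[
n_0:=0,\qquad n_{i+1}:=\varphi(q(n_i)),\qquad y_i:=x_{n_i}.
\]
By induction, $n_i\le n_{i+1}$ and $n_i\le\Theta^{(i)}(0)\le\Theta^{(i+1)}(0)$.
Since $y_l\in AF_{q(n_{l-1})}$ for $l\ge1$, we have
\begin{equation}\label{eq-later}
y_l\in AF_{q(n_i)}\qquad\text{for all } i<l.
\end{equation}
Suppose that none of $n_0,\dots,n_{P-1}$ can be taken as $N$.

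\smallskip\noindent
{\bf Claim 1:} $d(y_i,y_j)>1/(\alpha_G(r)+1)$ for all $i<j\le P$.

\noindent
{\bf Proof of claim:} Otherwise $G(d(y_i,y_j))\le1/(r+1)$. By
\eqref{eq-later}, $y_j\in AF_{\chi(n_i,g(n_i),r)}$. So for all $l\le g(n_i)$,
\[
H(d(x_{n_i+l},y_j))<\frac2{r+1}=\frac1{\beta_H(2k+1)+1},
\]
and hence $d(x_{n_i+l},y_j)\le1/(2k+2)$. By the triangle inequality, $n_i$
can then be taken as $N$. \hfill$\blacksquare$

\smallskip\noindent
{\bf Claim 2:} $H(d(y_j,y_l))\le G(d(y_i,y_l))+1/(s+1)$ for all $i<j<l\le P$.

\noindent
{\bf Proof of claim:} By \eqref{eq-later}, $y_l\in AF_{\chi^*(n_j,s)}$. Apply
\eqref{eq-past} to the indices $n_i\le n_j$. \hfill$\blacksquare$

\smallskip
Thus $y_0,\dots,y_P$ is a chain of a kind that the chain modulus excludes.
This contradiction proves the bound. The Cauchy property is equivalent to
$(*)$.
\end{proof}

If $\pi$ is a II-modulus of total boundedness, then Claim 2 is not needed and
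$\chi^*$ can be omitted. This recovers \cite[Theorem 5.1]{KLN}.

\begin{theorem}\label{thm-euclid}
Let $X\subseteq\R^D$ have diameter at most $b\in\N^*$. Let $(x_n)$ be
uniformly Fej\'er monotone w.r.t.\ $F$ with modulus $\chi$, and let $\Phi$ be
an approximate $F$-point bound. Then for all $k\in\N$ and $g:\N\to\N$,
\[
\exists N\le\Theta^{(P-1)}(0)\ \forall i,j\in[N,N+g(N)]\
\left(\|x_i-x_j\|\le\frac1{k+1}\right),
\]
where $\Theta(n):=\Phi\big(\max\{\chi^M_g(n,4k+3),\chi^*(n,s)\}\big)$ and
$(P,s)$ is either of the following pairs:
\begin{enumerate}
\item $P=64Db^2(k+1)^2$, \ $s=512Db(k+1)^2$;
\item $P=48(D+1)4^Db(k+1)$, \ $s=64b(k+1)^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $r=\alpha_G(r)=4k+3$. Combine Theorem \ref{thm-main} with Proposition
\ref{prop-euclid}.
\end{proof}

\begin{remark}\label{rem-compare}\rm
The function iterated in \cite{KLN} is $n\mapsto\Phi(\chi^M_g(n,4k+3))$. For
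the modulus $\chi(n,m,r)=m(r+1)$ of the Picard and Mann iterations,
\[
\Theta(n)=\Phi\Big(\max\Big\{(4k+4)\max_{i\le n}g(i),\ (s+1)n\Big\}\Big).
\]
If $g(n)\ge(s+1)n/(4k+4)$ for all $n$, the two functions coincide and only
the number of iterations changes. For smaller $g$ the new term can dominate.
Both rates are always valid, so one may use their minimum.
\end{remark}

We now drop compactness.

\begin{theorem}\label{thm-weak}
Let $X$ be a subset of a Hilbert space $\cH$ with diameter at most
$b\in\N^*$. Assume that
\begin{enumerate}
\item $(x_n)$ is uniformly Fej\'er monotone w.r.t.\ $F$ with modulus $\chi$;
\item $\Phi^+$ is a rate of metastability for the asymptotic regularity of
$(x_n)$.
\end{enumerate}
Let $A$ be a linear operator from $\cH$ to a Hilbert space with
$\|A\|^2_{HS}\le a\in\N^*$. Then for all $k\in\N$ and $g:\N\to\N$ there is
$N\le\Omega^{(P)}(0)$ such that
\[
\forall i,j\in[N,N+g(N)]\
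\left(\|A(x_i-x_j)\|\le\frac1{k+1}\ \text{ and }\ x_i\in AF_k\right),
\]
where $P:=4ab^2(k+1)^2$, $s:=32ab(k+1)^2$,
\[
q(t):=\max\{k,\chi^*(t,s)\},\qquad g_t(n):=t+g(n+t),
\]
and
\[
\Omega(n):=\max\big\{t+\Phi^+(q(t),g_t)\ \big|\ t=i+g(i),\ i\le n\big\}.
\]
If $(x_n)$ has a rate of asymptotic regularity $\Phi^{++}$, one can take
instead
\[
\Omega(n):=\max\big\{\tilde g(n),\Phi^{++}(q(\tilde g(n)))\big\},\qquad
\tilde g(n):=\max_{i\le n}(i+g(i)).
\]
\end{theorem}
\begin{proof}
Starting from $n_0:=0$, we construct numbers $n_j$ and $t_j:=n_j+g(n_j)$ such
that
\begin{equation}\label{eq-windows}
t_j\le n_{j+1}\le\Omega(n_j)\quad\text{and}\quad
x_i\in AF_{q(t_j)}\ \text{ for all } i\in[n_{j+1},t_{j+1}].
\end{equation}
Given $n_j$, choose $n\le\Phi^+(q(t_j),g_{t_j})$ with $x_i\in AF_{q(t_j)}$
for all $i\in[n,n+g_{t_j}(n)]$, and put $n_{j+1}:=n+t_j$. Then
$n+g_{t_j}(n)=t_{j+1}$, so \eqref{eq-windows} holds. For the second version
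of $\Omega$, put $n_{j+1}:=\max\{t_j,\Phi^{++}(q(t_j))\}$ instead.

The function $\Omega$ is nondecreasing and $\Omega(n)\ge n$. Hence
$n_j\le\Omega^{(P)}(0)$ for all $j\le P$. Moreover, $x_i\in AF_k$ whenever
$i\in[n_j,t_j]$ and $j\ge1$. Suppose that none of $n_1,\dots,n_P$ can be
taken as $N$. Then for each $j=1,\dots,P$ there are $i_j<i_j'$ in $[n_j,t_j]$
with
\[
\|A(x_{i_j}-x_{i_j'})\|>\frac1{k+1}.
\]
Let $2\le j\le P$ and $p\in\{x_{i_j},x_{i_j'}\}$. By \eqref{eq-windows},
\[
i_1<i_1'\le i_2<\dots<i_{j-1}'\le t_{j-1}\qquad\text{and}\qquad
p\in AF_{\chi^*(t_{j-1},s)}.
\]
So \eqref{eq-past} shows that the $P$ pairs $(x_{i_j},x_{i_j'})$ are
$1/(s+1)$-ordered. Proposition \ref{prop-HS} with $\eps=1/(k+1)$ now gives
$P<4ab^2(k+1)^2$, a contradiction.
\end{proof}

\noindent
{\bf Corollary to the proof:} If $\Phi^{++}$ is available, the candidates
$n_1,\dots,n_P$ for $N$ are computed from $k,g,a,b,\chi,\Phi^{++}$ alone.

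\begin{corollary}\label{cor-weak}
Under the assumptions of Theorem \ref{thm-weak} on $X$ and $(x_n)$, the
sequence converges weakly in $\cH$. For all $k,g$ and all $w\in\cH$ with
$\|w\|\le1$,
\[
\exists N\le\Omega^{(4b^2(k+1)^2)}(0)\ \forall i,j\in[N,N+g(N)]\
\left(|\ip{x_i-x_j}w|\le\frac1{k+1}\right),
\]
where $\Omega$ is defined with $a=1$.
\end{corollary}
\begin{proof}
Take $A=\ip{\cdot}{w}$. A bounded weakly Cauchy sequence in a Hilbert space
converges weakly.
\end{proof}

\begin{remark}\rm
Corollary \ref{cor-weak} fails under either of the weaker hypotheses of
Theorem \ref{thm-main}. Let $(e_j)_{j\in\N}$ be orthonormal and
$\chi(n,m,r):=n+m+1$.

First let $x_{2n}:=e_{n+1}$, $x_{2n+1}:=e_0$ and
$AF_k:=\{0\}\cup\{e_j\mid j>k\}$. This sequence is uniformly Fej\'er monotone
with modulus $\chi$, and $\Phi(k)=2k$ is an approximate $F$-point bound.

Next let $x_n:=e_{n+1}+(-1)^ne_0$ and $AF_k:=\{0\}\cup\{x_j\mid j\ge k\}$.
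Distinct terms are at distance $\sqrt2$ or $\sqrt6$. So this sequence is
uniformly $(2\,id,id)$-Fej\'er monotone with modulus $\chi$, and
$\Phi^{++}=id$ is a rate of asymptotic regularity.

Neither sequence converges weakly.
\end{remark}

\section{Applications}\label{sec-appl}

In this section $\cH$ is a Hilbert space of arbitrary dimension.

\subsection{Mann iteration for nonexpansive mappings}

Let $C\subseteq\cH$ be convex, let $T:C\to C$ be nonexpansive with a fixed
point $p$, and let
\[
x_0\in C,\qquad x_{n+1}:=(1-\lambda_n)x_n+\lambda_nTx_n,\qquad
\lambda_n\in[0,1].
\]
Assume that $2\|x_0-p\|\le b\in\N^*$ and that $\theta:\N\to\N$ is
nondecreasing with $\sum_{i\le\theta(n)}\lambda_i(1-\lambda_i)\ge n$ for all
$n$.

\begin{corollary}\label{cor-mann}
Let $X:=C\cap\overline B(p,b/2)$ and
$AF_k:=\{x\in X\mid\|x-Tx\|\le\frac1{k+1}\}$. Then Theorem \ref{thm-weak} and
Corollary \ref{cor-weak} apply to $(x_n)$ with
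\[
\chi(n,m,r)=m(r+1),\qquad\Phi^{++}(k)=\theta\big(b^2(k+1)^2\big).
\]
If $\cH=\R^D$, then Theorem \ref{thm-euclid} applies with the same $\chi$ and
$\Phi=\Phi^{++}$.
\end{corollary}
\begin{proof}
The estimates are standard (see \cite{BC,KLN}). For $x\in C$ we have
$\|x_{n+1}-x\|\le\|x_n-x\|+\|x-Tx\|$. This shows that $(x_n)$ stays in $X$
and gives $\chi$. Furthermore,
\[
\|x_{n+1}-p\|^2\le\|x_n-p\|^2-\lambda_n(1-\lambda_n)\|x_n-Tx_n\|^2
\]
and
\[
\|x_{n+1}-Tx_{n+1}\|\le\|x_{n+1}-Tx_n\|+\|x_n-x_{n+1}\|=\|x_n-Tx_n\|.
\]
Hence $\|x_n-Tx_n\|^2\sum_{i\le n}\lambda_i(1-\lambda_i)\le b^2$, which gives
$\Phi^{++}$.
\end{proof}

\subsection{The Proximal Point Algorithm}

Let $B:\cH\to2^{\cH}$ be maximal monotone with a zero $p$, let
$J_\mu:=(Id+\mu B)^{-1}$, and let $x_{n+1}:=J_{\mu_n}x_n$ with $\mu_n>0$.
Assume that $2\|x_0-p\|\le b\in\N^*$ and that $\theta$ is nondecreasing with
$\sum_{i\le\theta(n)}\mu_i^2\ge n$ for all $n$. Put $X:=\overline B(p,b/2)$,
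$m_k:=\max_{i\le k}\mu_i$ and, following \cite[Section 8]{KLN},
\[
AF_k:=\left\{x\in X\ \Big|\ \forall i\le k\
\left(\|x-J_{\mu_i}x\|\le\tfrac1{k+1}\right)\right\}.
\]

\begin{corollary}
Theorem \ref{thm-weak} and Corollary \ref{cor-weak} apply to $(x_n)$ with
\[
\chi(n,m,r)=\max\{n+m,m(r+1)\},\qquad
\Phi^{++}(k)=\theta\big(\lceil b^2m_k^2(k+1)^2\rceil\big)+1.
\]
If $\cH=\R^D$, then Theorem \ref{thm-euclid} applies with the same $\chi$ and
$\Phi=\Phi^{++}$.
\end{corollary}
\begin{proof}
The inequality $\|x_{n+1}-x\|\le\|x_n-x\|+\|x-J_{\mu_n}x\|$ shows that
$(x_n)$ stays in $X$ and gives $\chi$. Let
$w_n:=(x_n-x_{n+1})/\mu_n\in Bx_{n+1}$. By \cite[Lemma 8.2]{KLN},
$(\|w_n\|)$ is nonincreasing and $\sum_n\mu_n^2\|w_n\|^2\le b^2$. So
$\|w_n\|\le1/(m_k(k+1))$ for $n\ge\Phi^{++}(k)-1$. Finally,
$x_{n+1}=J_{\mu_i}(x_{n+1}+\mu_iw_n)$, and therefore
$\|x_{n+1}-J_{\mu_i}x_{n+1}\|\le\mu_i\|w_n\|$.
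\end{proof}

For comparison with the lower bounds we record a special case. If $\mu_n=1$
for all $n$, then $(x_n)$ is the Mann iteration of the nonexpansive mapping
$2J_1-Id$ with $\lambda_n=1/2$. So Corollary \ref{cor-mann} applies with
$\theta(n)=4n$. Consider
\[
g_{[M]}(n):=(n+M)^2,\qquad M\in\N^*.
\]
For $g=g_{[M]}$, both $\Theta(n)$ and $\Omega(n)$ are $O((n+M)^4)$, with a
constant independent of $n$ and $M$. For large $M$ they are therefore at most
$(n+M)^5-M$, and Theorems \ref{thm-euclid} and \ref{thm-weak} give
\begin{equation}\label{eq-upper}
N\le M^{5^P}
\end{equation}
with the respective values of $P$.

\section{Optimality}\label{sec-opt}

Throughout this section $G=H=id$. A finite sequence $y_0,\dots,y_J$ is
\emph{self-contracted} if $d(y_j,y_l)\le d(y_i,y_l)$ whenever $i\le j\le l$.
Given such a sequence, put $x_n:=y_{\min\{n,J\}}$ and
$AF_k:=\{x_n\mid n\ge k\}$. Then $F=\{y_J\}$, and $(x_n)$ has the moduli
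\begin{equation}\label{eq-data}
\chi(n,m,r)=n+m,\qquad\Phi=\Phi^{++}=id.
\end{equation}
These are the moduli found for monotone sequences in $[0,1]$ at the end of
\cite[Section 5]{KLN}. For these moduli and $g\equiv1$, the bound of Theorem
\ref{thm-main} is $P-1$ and the bound of Theorem \ref{thm-weak} is at most
$P+k$. On the other hand, if consecutive points $y_i$ (respectively, their
images under $A$) are more than $1/(k+1)$ apart, then every admissible $N$ is
at least $J$. Long self-contracted sequences with large steps thus give lower
bounds on the number of iterations.

\begin{proposition}\label{prop-optimal}
Let $X$ be compact, and let $\ell(\eps)$ be the maximal length of an
$(\eps,0)$-chain in $X$.
\begin{enumerate}
\item For a suitable $\sigma$, Theorem \ref{thm-main} holds with
$P-1=\ell(1/(4k+5))$.
\item For the moduli \eqref{eq-data} and $g\equiv1$, no bound on $N$ below
$\ell(1/(k+1))$ is valid for all sequences in $X$ and all $(AF_k)$.
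\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\pi(k):=\ell(1/(k+2))+1$. Suppose that there are
$(1/(k+1),\delta)$-chains of length $\pi(k)$ for arbitrarily small
$\delta>0$. By compactness, a sequence of them converges to a
$(1/(k+2),0)$-chain of the same length, which is impossible. So
$(\pi,\sigma)$ is a chain modulus for some $\sigma$.

(ii) Apply the construction above to a longest $(1/(k+1),0)$-chain.
\end{proof}

We turn to Hilbert spaces. Call a continuous, piecewise $C^2$ curve $u$ on a
compact interval a \emph{descent curve} if
\begin{equation}\label{eq-descent}
\ip{u'(s)}{u(t)-u(s)}\ge0
\end{equation}
for all $s<t$ such that $s$ is not a break point. By continuity,
\eqref{eq-descent} then holds for the left derivative at the break points.
Also, $s\mapsto\|u(s)-u(t)\|$ is nonincreasing for $s\le t$. So points taken
in order along a descent curve form a self-contracted sequence.

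Call a smooth curve $w:[0,\frac12]\to\R^\nu$ a \emph{helix} if
$\ip{w(s)}{w(t)}=\rho(t-s)$ for $s\le t$, where $\rho(0)=1$ and $\rho$ is
nonnegative and nonincreasing. A constant unit vector is a helix.

\begin{lemma}\label{lem-concat}
Let $w_1,\dots,w_q$ be copies of a helix in mutually orthogonal subspaces.
Let $u$ run through them in order, passing from $w_i(\frac12)$ to
$w_{i+1}(0)$ along the quarter circle
$\cos\alpha\,w_i(\frac12)+\sin\alpha\,w_{i+1}(0)$. Then $u$ is a descent
curve in the unit sphere.
\end{lemma}
\begin{proof}
Since $\|u\|\equiv1$, condition \eqref{eq-descent} says that the tangent at a
point has nonnegative inner product with every later point.

Consider the point $w_i(s)$. The component of a later point in the $i$-th
subspace is a nonnegative multiple of some $w_i(t)$ with $t\ge s$, and
$\ip{w_i'(s)}{w_i(t)}=-\rho'(t-s)\ge0$.

On the quarter circle the tangent is
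$-\sin\alpha\,w_i(\frac12)+\cos\alpha\,w_{i+1}(0)$. Its inner product with
the point of parameter $\alpha'\ge\alpha$ on the same arc is
$\sin(\alpha'-\alpha)\ge0$. A point beyond the arc has no component in the
$i$-th subspace, and its component in the next subspace is a nonnegative
multiple of some $w_{i+1}(t)$. So the inner product is a nonnegative multiple
of $\rho(t)\cos\alpha\ge0$.
\end{proof}

The next lemma constructs a helix with many large steps in a space of low
dimension. It samples a spectral measure, as in the method of random Fourier
features \cite{RR}.

\begin{lemma}\label{lem-helix}
Let $m\ge4$ be an integer and $n:=\lceil1000\log^3m\rceil$. There is a helix
$w$ in $\R^{2n+1}$ such that $\|w(t+\frac1m)-w(t)\|^2\ge\frac1{20m}$ for all
$t\in[0,\frac12-\frac1m]$.
\end{lemma}
\begin{proof}
Write $L:=\log m$. Choose $\omega_1,\dots,\omega_n\in[1,m]$ independently
with density $1/(L\omega)$, and put
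\[
p_l:=\frac L{n\omega_l},\qquad
S(t):=\sum_{l=1}^np_l\omega_l\sin(\omega_lt)
=\frac Ln\sum_{l=1}^n\sin(\omega_lt).
\]
{\bf Claim:} With positive probability, $\sum_lp_l\le2$ and $S\ge\frac15$ on
$[\frac1m,\frac12]$.

\noindent
{\bf Proof of claim:} Let $\operatorname{Si}(x):=\int_0^x\frac{\sin y}y\,dy$.
We have $\operatorname{Si}(x)\ge0.9$ for $x\ge1$. Indeed,
$\operatorname{Si}(1)\ge17/18$, the function increases on $[1,\pi]$, and
$|\operatorname{Si}(x)-\pi/2|\le2/x$. So for $t\in[\frac1m,\frac12]$,
\[
\mathbb E\,S(t)=\operatorname{Si}(mt)-\operatorname{Si}(t)\ge0.9-0.5=0.4.
\]
The value $S(t)$ is the mean of $n$ independent variables with values in
$[-L,L]$. Hoeffding's inequality gives
\[
\mathbb P(S(t)<0.3)\le\exp\big(-n/(200L^2)\big)\le m^{-5}.
\]
Take at most $3Lm$ points of $[\frac1m,\frac12]$ such that every point of the
interval is within $1/(10Lm)$ of one of them. With probability at least
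$1-3Lm^{-4}>\frac12$, we have $S\ge0.3$ at all these points. As $|S'|\le Lm$,
this implies $S\ge0.2$ on the interval. Finally,
$\mathbb E\sum_lp_l=\int_1^m\omega^{-2}\,d\omega<1$, so $\sum_lp_l\le2$ with
probability at least $\frac12$. \hfill$\blacksquare$

\smallskip
Fix such $\omega_1,\dots,\omega_n$ and define
\[
w(t):=\Big(\big(1-\tfrac14\textstyle\sum_lp_l\big)^{1/2},\
\big(\tfrac12\sqrt{p_l}\cos\omega_lt,\
\tfrac12\sqrt{p_l}\sin\omega_lt\big)_{l=1}^n\Big).
\]
Then $\ip{w(s)}{w(t)}=\rho(t-s)$, where
$\rho(t)=1-\frac14\sum_lp_l(1-\cos\omega_lt)\ge0$. We have $\rho'=-S/4\le0$
on $[0,\frac12]$, by the claim and because every term of $S(t)$ is
nonnegative for $t\le1/m$. Since $1-\cos x\ge\frac x2\sin x$ on $[0,1]$,
\[
\|w(t+\tfrac1m)-w(t)\|^2=\frac12\sum_lp_l\Big(1-\cos\frac{\omega_l}m\Big)
\ge\frac{S(1/m)}{4m}\ge\frac1{20m}.\qedhere
\]
\end{proof}

Durand-Cartagena and Lemenant \cite{DL} realized sufficiently smooth,
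strongly self-contracted curves as gradient flows of convex functions. We
need a discrete counterpart in which the travel times can be prescribed. A
function is \emph{polyhedral} if it is a maximum of finitely many continuous
affine functions.

\begin{lemma}\label{lem-realize}
Let $u:[0,1]\to\R^{D-1}$ be a descent curve in the unit ball, let
$0=t_0<\dots<t_J=1$, and let $y_i:=(u(t_i),t_i)\in\R^D$. There is a constant
$C_0$ with the following property. For all integers
$1\le\tau_0\le\dots\le\tau_{J-1}$ there is a polyhedral function $f$,
minimized at $y_J$, such that the sequence
\[
x_0:=y_0,\qquad x_{n+1}:=(Id+\partial f)^{-1}x_n
\]
satisfies $x_{T_i}=y_i$ for some $0=T_0<T_1<\dots<T_J$ with
$\tau_{i-1}\le T_i\le C_0\tau_{i-1}$ for $i\ge1$.
\end{lemma}
\begin{proof}
Take a partition $0=s_0<\dots<s_E=1$ that contains the $t_i$ and the break
points of $u$. Put $z_e:=(u(s_e),s_e)$ and $v_e:=z_{e+1}-z_e\ne0$. Distances
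between the points $z_e$ are at most $3$.

Let $l>e+1$, $h:=s_{e+1}-s_e$ and $h':=s_l-s_{e+1}$. With $u'_-$ denoting the
left derivative,
\[
u(s_{e+1})-u(s_e)=h\,u'_-(s_{e+1})+O(h^2),\qquad
\|u(s_l)-u(s_{e+1})\|=O(h'),
\]
where the constants depend only on $u$. By \eqref{eq-descent},
$\ip{v_e}{z_l-z_{e+1}}\ge hh'(1-O(h))$. Fix the partition so fine that all
these inner products are positive. Then fix an integer $\Lambda\ge1$ such
that
\begin{equation}\label{eq-Lambda}
\frac1\Lambda\sum_{j<E}\|v_j\|^2\le\ip{v_e}{z_l-z_{e+1}}\ \ (l>e+1),\qquad
\frac9\Lambda\le\min_{j<E}\|v_j\|^2,
\end{equation}
and put $C_0:=\sum_{e<E}\Lambda^e$.

Given $(\tau_i)$, let $\Delta_e:=\Lambda^e\tau_i$ if
$[s_e,s_{e+1}]\subseteq[t_i,t_{i+1}]$. Then
$\Delta_{e+1}\ge\Lambda\Delta_e$. Define
\[
c_e:=\sum_{e\le j<E}\frac{\|v_j\|^2}{\Delta_j},\qquad
f_e(x):=c_{e+1}+\frac{\ip{v_e}{z_{e+1}-x}}{\Delta_e},
\]
and $f:=\max\{0,f_0,\dots,f_{E-1}\}$.

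\smallskip\noindent
{\bf Claim:} $f(z_l)=c_l$ for all $l\le E$.

\noindent
{\bf Proof of claim:} We have $f_e(z_l)=c_l$ for $l\in\{e,e+1\}$. For
$l>e+1$, the first part of \eqref{eq-Lambda} gives $f_e(z_l)\le0\le c_l$. For
$l<e$, the second part gives
\[
f_e(z_l)=c_e+\frac{\ip{v_e}{z_e-z_l}}{\Delta_e}
\le c_e+\frac9{\Lambda\Delta_{e-1}}\le c_{e-1}\le c_l.\qquad\blacksquare
\]

In particular $f(z_E)=0=\min f$. By convexity and the claim, $f\le f_e$ on
the segment $[z_e,z_{e+1}]$, while $f\ge f_e$ everywhere. Hence
$-v_e/\Delta_e\in\partial f(x)$ for every $x$ on that segment. The point
$x_{n+1}$ is characterized by $x_n-x_{n+1}\in\partial f(x_{n+1})$. So $(x_n)$
moves from $z_e$ to $z_{e+1}$ in $\Delta_e$ equal steps, for $e=0,\dots,E-1$
in turn. It reaches $y_i$ at the time $T_i:=\sum_{s_e<t_i}\Delta_e$, which
satisfies the stated bounds.
\end{proof}

\begin{theorem}\label{thm-lower}
There are absolute constants $c,C>0$ such that statements (a) and (b) below
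hold in each of the following cases:
\begin{enumerate}
\item $\cH=\R^D$, $A=Id$, $k\ge9$, $D\ge C\log^3(k+1)$, and $J$ is a suitable
integer with $J\ge cD(k+1)^2/\log^3(k+1)$;
\item $\cH=\R^D$, $A=Id$, $k\ge2$, $D\ge1$ and $J=k$;
\item $\cH=\ell^2$, $k,a\ge1$, $A$ is a suitable orthogonal projection of
rank $a$, and $J=a(k+1)^2-1$.
\end{enumerate}
\begin{itemize}
\item[(a)] There is a self-contracted sequence $y_0,\dots,y_J$ in $\cH$ of
diameter at most $3$ with $\|A(y_i-y_{i+1})\|>1/(k+1)$ for all $i<J$.
\item[(b)] For all sufficiently large $M$ there is a polyhedral function $f$,
minimized at $y_J$, for which the sequence $x_0:=y_0$,
$x_{n+1}:=(Id+\partial f)^{-1}x_n$ has the following property. If
$\|A(x_i-x_j)\|\le1/(k+1)$ for all $i,j\in[N,N+g_{[M]}(N)]$, then
\[
N\ge M^{(4/3)^{J-2}}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
(a) In each case we give a descent curve $u:[0,1]\to\R^{D-1}$ in the unit
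ball and times $0=t_0<\dots<t_J=1$, and we put $y_i:=(u(t_i),t_i)$. The curve
$t\mapsto(u(t),t)$ is again a descent curve. So $(y_i)$ is self-contracted,
and its diameter is at most $\sqrt5$.

In case (i), let $m:=\lfloor(k+1)^2/21\rfloor\ge4$. Take the helix $w$ of
Lemma \ref{lem-helix}, which lies in dimension $\nu=O(\log^3(k+1))$. For $C$
large enough we have $D\ge\nu+1$, and then
$q:=\lfloor(D-1)/\nu\rfloor\ge D/(2\nu)$. Join $q$ copies of $w$ by Lemma
\ref{lem-concat} and select the points $w_i(j/m)$, $0\le j\le m/2$. Stop the
curve at the last selected point and rescale its parameter interval to
$[0,1]$. Consecutive selected points are at distance at least
$(20m)^{-1/2}>1/(k+1)$. Their number is $J+1$ with
$J\ge q\lfloor m/2\rfloor$, which has the required order.

In case (ii), take $u\equiv0$ and $t_i:=i/k$.

In case (iii), let $m:=(k+1)^2$ and $D:=am+1$, and regard $\R^D$ as a
subspace of $\ell^2$. Lemma \ref{lem-concat}, applied to constant helices,
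gives a descent curve through orthonormal vectors $e_1,\dots,e_{am}$. We
select these vectors. Let $A$ be the projection onto the span of the
orthonormal vectors
\[
m^{-1/2}\sum_{i=jm+1}^{(j+1)m}(-1)^ie_i,\qquad 0\le j<a.
\]
Then $\|A(e_i-e_{i+1})\|^2\ge2/m>1/(k+1)^2$.

(b) In all cases $J\ge2$. Apply Lemma \ref{lem-realize} with
$\tau_i:=\lceil M^{(4/3)^i}\rceil$. In case (iii), extend $f$ to $\ell^2$ by
composing it with the projection onto $\R^D$; this does not change $(x_n)$.
Let $M\ge(2C_0)^6$. Since $2(4/3)^{i-1}-(4/3)^{i+1}\ge1/6$ for $i\ge0$, we
have for $0\le i\le J-2$
\[
T_{i+2}\le2C_0M^{(4/3)^{i+1}}\le M^{2(4/3)^{i-1}}\le(T_i+M)^2.
\]
Suppose that $N<T_{J-1}$, and choose $i\le J-2$ with $T_i\le N<T_{i+1}$. Then
$[N,N+g_{[M]}(N)]$ contains $T_{i+1}$ and $T_{i+2}$, although
$\|A(y_{i+1}-y_{i+2})\|>1/(k+1)$. So every $N$ as in (b) satisfies
$N\ge T_{J-1}\ge M^{(4/3)^{J-2}}$.
\end{proof}

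Part (a) and the discussion of \eqref{eq-data} give the lower bounds listed
in the introduction. Part (b) shows that they are not an artefact of the
abstract setting. Consider the proximal point algorithm with $\mu_n=1$,
started within distance $3$ of a zero, and write the best possible rate of
metastability for $g_{[M]}$ as $M^{2^Z}$. By \eqref{eq-upper} with $b=6$ and
Theorem \ref{thm-lower}, for large $k$ and all sufficiently large $M$ the
exponent $Z$ has order $k^2$ for weak convergence in $\ell^2$, and order $k$
in $\R^D$ with $D$ fixed. For $D\ge C\log^3(k+1)$ it lies between constant
multiples of $Dk^2/\log^3k$ and $Dk^2$.

\begin{thebibliography}{99}\small

\bibitem{AP} N. Alon, P. Pudl\'ak, Equilateral sets in $l_p^n$,
Geom. Funct. Anal. 13 (2003), 467--482.

\bibitem{BC} H.H. Bauschke, P.L. Combettes, Convex Analysis and Monotone
Operator Theory in Hilbert Spaces, 2nd ed., Springer, 2017.

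\bibitem{BN} I.D. Berg, I.G. Nikolaev, Quasilinearization and curvature of
Aleksandrov spaces, Geom. Dedicata 133 (2008), 195--218.

\bibitem{BD} A. B\"ohm, A. Daniilidis, Ubiquitous algorithms in convex
optimization generate self-contracted sequences, arXiv:2003.04201.

\bibitem{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena, A. Lemenant,
Rectifiability of self-contracted curves in the Euclidean space and
applications, J. Geom. Anal. 25 (2015), 1211--1239.

\bibitem{DLS} A. Daniilidis, O. Ley, S. Sabourau, Asymptotic behaviour of
self-contracted planar curves and gradient orbits of convex functions,
J. Math. Pures Appl. 94 (2010), 183--199.

\bibitem{DL} E. Durand-Cartagena, A. Lemenant, Self-contracted curves are
gradient flows of convex functions, arXiv:1802.07542.

\bibitem{FH} K. Fan, A.J. Hoffman, Lower bounds for the rank and location of
the eigenvalues of a matrix, Nat. Bur. Standards Appl. Math. Ser. 39 (1954),
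117--130.

\bibitem{FP} A. Freund, N. Pischke, Effective rates for continuous-time
quasi-Fej\'er monotone dynamical systems, arXiv:2603.23708.

\bibitem{GBR} C. Gupta, S. Balakrishnan, A. Ramdas, Path length bounds for
gradient descent and flow, J. Mach. Learn. Res. 22 (2021), no. 68, 1--63.

\bibitem{Baillon} U. Kohlenbach, A uniform quantitative form of sequential
weak compactness and Baillon's nonlinear ergodic theorem, Commun. Contemp.
Math. 14 (2012).

\bibitem{KLN} U. Kohlenbach, L. Leu\c{s}tean, A. Nicolae, Quantitative
results on Fej\'er monotone sequences, Commun. Contemp. Math. 20 (2018);
arXiv:1412.5563.

\bibitem{KLoN} U. Kohlenbach, G. L\'opez-Acedo, A. Nicolae, Moduli of
regularity and rates of convergence for Fej\'er monotone sequences,
Israel J. Math. 232 (2019), 261--297.

\bibitem{KP} U. Kohlenbach, P. Pinto, Fej\'er monotone sequences revisited,
arXiv:2310.06528.

\bibitem{MP} P. Manselli, C. Pucci, Maximum length of steepest descent curves
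for quasi-convex functions, Geom. Dedicata 38 (1991), 211--227.

\bibitem{NPP} M. Neri, N. Pischke, T. Powell, Generalized fluctuation bounds
for stochastic algorithms in the presence of compactness, arXiv:2602.22741.

\bibitem{Neumann} E. Neumann, Computational problems in metric fixed point
theory and their Weihrauch degrees, Log. Methods Comput. Sci. 11 (2015).

\bibitem{Opial} Z. Opial, Weak convergence of the sequence of successive
approximations for nonexpansive mappings, Bull. Amer. Math. Soc. 73 (1967),
591--597.

\bibitem{Pischke} N. Pischke, Generalized Fej\'er monotone sequences and
their finitary content, arXiv:2312.01852.

\bibitem{RR} A. Rahimi, B. Recht, Random features for large-scale kernel
machines, Advances in Neural Information Processing Systems 20 (2007).

\bibitem{RL} P. Richt\'arik, H. Li, A sharper theory of ball-proximal
optimization: convergence and radius selection, arXiv:2609.35147.

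\bibitem{RS} C.A. Rogers, G.C. Shephard, The difference body of a convex
body, Arch. Math. 8 (1957), 220--233.

\bibitem{ST} E. Stepanov, Y. Teplitskaya, Self-contracted curves have finite
length, J. London Math. Soc. 96 (2017); arXiv:1707.04922.

\bibitem{Tao} T. Tao, Norm convergence of multiple ergodic averages for
commuting transformations, Ergodic Theory Dynam. Systems 28 (2008), 657--688.

\end{thebibliography}

\end{document}
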